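\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\cK{{\mathcal K}^\infty_+}
\def\cU{{\mathcal U}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\ph{\varphi}
\def\hph{\widehat{\varphi}}
\def\dint{\textup{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[All identities for Poisson polytopes]{Completing the Efron--Buchta identities:\\ all distribution-free identities for Poisson polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the convex hull of a finite Poisson point process in $\R^d$, $d\ge2$. All distribution-free identities between finitely many joint moments, or values of joint generating functions, of the measure of $\Pi$ and its numbers of vertices and non-vertices are determined. No further relation, linear or not, holds even for the uniform distributions on the smooth convex bodies close to a given one. For $d\ge4$ it is shown that Efron's identity has no analogue for faces of positive dimension.

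This turns a theorem of Beermann and Reitzner into a necessary and sufficient criterion, which also covers convex hulls of i.i.d.\ points.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $d\ge2$ and $\mu$ is a probability measure on $\R^d$ with a Lebesgue density. Take independent points $X_1,X_2,\dots$ with distribution $\mu$, form the convex hull $P_m=[X_1,\dots,X_m]$, and write $N(P_m)$ for its number of vertices. The distributions of $N(P_m)$ and $\mu(P_m)$ can rarely be computed, which gives particular value to relations holding for every $\mu$.

Two families of such relations are classical. The first is
\begin{equation}\label{eq:Buchta}
\E\mu(P_m)^k=\E\prod_{i=1}^k\Big(1-\frac{N(P_{m+k})}{m+i}\Big),
\end{equation}
due to Efron \cite{Ef} for $k=1$ and to Buchta \cite{Bu05} in general; a dual form is given in \cite{Bu23}. The second expresses $\E\mu(P_{d+2k})$ through the expectations $\E\mu(P_m)$ with $m<d+2k$, and starts with $\E\mu(P_{d+2})=\frac{d+2}2\E\mu(P_{d+1})$. It was developed by Affentranger \cite{Af}, Badertscher \cite{Ba}, Buchta \cite{Bu90} and Cowan \cite{Co}.

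In the Poisson model one considers $\Pi_t=P_M$, where $M$ is independent of the points and Poisson distributed with mean $t>0$. Let $I(\Pi_t)=M-N(\Pi_t)$ be the number of inner points and $\Delta(\Pi_t)=1-\mu(\Pi_t)$. The main theorem of Beermann and Reitzner \cite{BR} states that
\begin{equation}\label{eq:BR1}
\E (z+1)^{I(\Pi_t)}=\E e^{tz\mu(\Pi_t)},\qquad z\in\C .
\end{equation}
For the vertices they obtained
\begin{equation}\label{eq:BR2}
\E x^{N(\Pi_t)}=\E e^{t(x-1)\Delta(\Pi_{xt})},\qquad x\in[0,1],
\end{equation}
and remarked that a simple identity between the moments of $N(\Pi_t)$ and $\Delta(\Pi_t)$, with the same $t$, appears to be impossible. The most general results so far are due to Last and Molchanov \cite{LM1,LM2}. Using a spatial Markov property which goes back to Zuyev \cite{Zu}, they describe joint distributions and extend both identities to general stopping sets.

Each of these papers adds to the list of identities. Our purpose is to determine the whole list. A \emph{test function} is a function $\ph(j,i,v)$ on $\N_0^2\times\C$ which is entire in $v$ and such that for each $R$ there is a $c$ with $|\ph(j,i,v)|\le c^{1+j+i}$ for $|v|\le R$. It is \emph{real} if it takes real values for $v\in\R$. Fix $t>0$ and put
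$$
\E_\mu\ph=\E\,\ph\big(N(\Pi_t),I(\Pi_t),\mu(\Pi_t)\big).
$$
We write $\E_K\ph$ if $\mu$ is the uniform distribution on a convex body $K$. All joint moments and all values of joint generating functions are of this form, at any intensity and also in the binomial model; see Section~\ref{sec:id}. To $\ph$ we associate the entire function
\begin{equation}\label{eq:hat}
\hph(u,v)=e^{-t}\sum_{j,i\ge0}\ph(j,i,v)\,\frac{(t(u-v))^j}{j!}\,\frac{(tv)^i}{i!},
\end{equation}
and we call $\ph$ \emph{balanced} if
$$
\partial_u^{d+1}\hph(u,v)=a(u)+v\,b(u)\qquad\text{with}\quad b(1-u)=-b(u).
$$
Let $\cK$ be the space of convex bodies with $C^\infty$ boundary of positive Gaussian curvature, equipped with the Hausdorff metric. Functions $F_1,\dots,F_r:\cK\to\R$ are called \emph{free} if $(F_1,\dots,F_r)$ maps every non-empty open subset of $\cK$ onto a set with interior points in $\R^r$.

\begin{theorem}\label{th:main}
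Let $d\ge2$ and $t>0$.
\begin{itemize}
\item[(a)] If $\ph$ is balanced, then $\E_\mu\ph=\hph(1,0)$ for every $\mu$.
\item[(b)] If $\ph_1,\dots,\ph_r$ are real test functions of which no non-trivial linear combination is balanced, then $\E_K\ph_1,\dots,\E_K\ph_r$ are free.
\end{itemize}
In particular, $\E_\mu\ph$ is independent of $\mu$ if and only if $\ph$ is balanced.
\end{theorem}

Identity (\ref{eq:BR1}) is the case $\ph=(z+1)^i-e^{tzv}$ of (a), in which $\hph=0$. Part (a) merges the known identities into one statement, and its ingredients are not new. The new result is (b). It shows that any finite family of expectations fills a set with interior points in the affine space cut out by (a). Hence there is no additional relation, linear or nonlinear, and none appears if one admits only uniform distributions on bodies close to, say, the ball. Among the consequences is a precise form of the impossibility suggested in \cite{BR}: no finite set of moments of $\mu(\Pi_t)$ determines the variance of $N(\Pi_t)$.

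For $d\le3$ the number $f_k$ of $k$-faces of a simplicial $d$-polytope is an affine function of $N$, so that Efron's identity carries over to all faces. Our second result says that this ends in dimension three.

\begin{theorem}\label{th:faces}
Let $d\ge4$, $1\le k\le d-1$, and let $\ph_1,\dots,\ph_r$ be as in Theorem~\ref{th:main}(b). Then $\E f_k(\Pi_t),\E_K\ph_1,\dots,\E_K\ph_r$ are free functions of $K$. The same holds with $\E f_k(P_n)$ in place of $\E f_k(\Pi_t)$, for each $n\ge d+2$.
\end{theorem}

The closest results of this kind known to us concern linear relations for finite point sets. Huemer et al.\ \cite{HOPTV} study relations between the numbers of convex polygons with given numbers of vertices and inner points, and Streltsova and Wagner \cite{SW} determine all linear relations between face numbers of levels in arrangements. The form of statement (b) is modelled on the theorem of Erd\H os, Lov\'asz and Spencer \cite{ELS} on subgraph densities. In our setting the difficulty is that uniform distributions on convex bodies cannot be mixed. We get around this by an analytic continuation from convex bodies to bodies carrying additional mass on their boundary.

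Section~\ref{sec:not} fixes the notation. Part (a) of Theorem~\ref{th:main} is proved in Section~\ref{sec:id}, part (b) in Section~\ref{sec:free}, and Theorem~\ref{th:faces} in Section~\ref{sec:faces}. Applications follow in Section~\ref{sec:appl}. The proof of (b) rests on a lemma about the range of a sample on the line, which is established in the Appendix. General background can be found in the surveys \cite{Hug,Re}.

\section{Background and Notations}\label{sec:not}

We use $[\,\cdot\,]$ for convex hulls, $\l_d$ for Lebesgue measure, $\l_K$ for its restriction to $K$, and $\|\sigma\|$ for the total variation of a signed measure. We put $n_{(k)}=n(n-1)\cdots(n-k+1)$ and $0^0=1$. A tuple of points is in \emph{general position} if any $d+1$ or fewer of its entries are affinely independent. For $L\in\cK$ such tuples are dense in $(\partial L)^n$, because a hyperplane meets $\partial L$ in a nowhere dense subset.

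The points $X_1,\dots,X_j$ are exactly the vertices of $P_n$ if and only if they are in convex position and the other $n-j$ points lie in $P_j$, up to a null set. Thus for bounded measurable $g$,
\begin{equation}\label{eq:basic}
\E\big[g(\mu(P_n));\,N(P_n)=j\big]=\binom nj\E\big[g(\mu(P_j))\,\mu(P_j)^{n-j};\,N(P_j)=j\big].
\end{equation}
This is the counting argument behind (\ref{eq:Buchta}).

The space $\cK$ is dense in the space of all convex bodies \cite[Section 3.4]{Sch}. Let $L\in\cK$ contain the origin in its interior, and denote its radial function by $\tau_L$. For $\xi\in C^\infty(S^{d-1})$ of small $C^2$-norm, the body $L_\xi$ with radial function $(\tau_L^d+d\,\xi)^{1/d}$ again belongs to $\cK$. Polar coordinates give $\|\l_{L_\xi}-\l_L\|=\int|\xi|\,\dint\omega$ and
\begin{equation}\label{eq:polar}
\frac{\dint}{\dint\theta}\Big|_{\theta=0}\int_{L_{\theta\xi}}g\,\dint\l_d=\int_{S^{d-1}}g(\tau_L(\omega)\omega)\,\xi(\omega)\,\dint\omega
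\end{equation}
for each bounded Borel function $g$ that is continuous at the points $\tau_L(\omega)\omega$ with $\omega$ in the support of $\xi$.

\section{Results for arbitrary distributions}\label{sec:id}

We first reduce every expectation to the moments of $\mu(P_m)$. Write
$$
\hph(u,v)=\sum_{m,q\ge0}c_{m,q}u^mv^q .
$$
Since $\hph$ is entire, $\sum|c_{m,q}|R^{m+q}<\infty$ for all $R>0$.

\begin{theorem}\label{th:normal}
For every test function $\ph$,
$$\E_\mu\ph=\sum_{m,q\ge0}c_{m,q}\,\E\mu(P_m)^q .$$
\end{theorem}

Some particular cases will be needed. Multiplying $\ph$ by $e^{t-s}(s/t)^{j+i}$ replaces $\Pi_t$ by $\Pi_s$, and multiplying it by $e^tt^{-m}m!\,\1(j+i=m)$ replaces $\Pi_t$ by $P_m$. In this way (\ref{eq:hat}) yields the following table.
$$
\begin{array}{l|l}
\E_\mu\ph&\hph(u,v)\\ \hline
\E\, x^{N(\Pi_s)}y^{I(\Pi_s)}e^{z\mu(\Pi_s)}&\exp(-s+sx(u-v)+syv+zv)\\[2pt]
\E\mu(\Pi_s)^q&e^{s(u-1)}v^q\\[2pt]
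\E N(\Pi_s)_{(q)}&e^{s(u-1)}s^q(u-v)^q\\[2pt]
\E\mu(P_m)^q&u^mv^q\\[2pt]
\P(N(P_m)=j)&\binom mj(u-v)^jv^{m-j}
\end{array}
$$
In each of (\ref{eq:Buchta}), (\ref{eq:BR1}) and (\ref{eq:BR2}) the two sides have the same transform. Differentiation with respect to $s$ multiplies $e^{s(u-1)}$ by $u-1$, so expanding $u-v=(u-1)+(1-v)$ also gives
\begin{equation}\label{eq:deriv}
s^{-q}\,\E N(\Pi_s)_{(q)}=\sum_{l=0}^q\binom ql\frac{\dint^l}{\dint s^l}\,\E\Delta(\Pi_s)^{q-l}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:normal}]
Put $V_j=\mu(P_j)$. By (\ref{eq:basic}) and absolute convergence,
\begin{align*}
\sum_{m,q}c_{m,q}\E V_m^q
&=\sum_{j}\E\Big[\sum_{m\ge j,\,q}c_{m,q}\binom mjV_j^{m-j+q};\,N(P_j)=j\Big]\\
&=\sum_j\frac1{j!}\,\E\big[(\partial_u^j\hph)(V_j,V_j);\,N(P_j)=j\big].
\end{align*}
By (\ref{eq:hat}) the last sum equals
$$
\sum_{j,i}e^{-t}\frac{t^{j+i}}{(j+i)!}\binom{j+i}j\E\big[\ph(j,i,V_j)V_j^i;\,N(P_j)=j\big],
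$$
and this is $\E_\mu\ph$, by (\ref{eq:basic}) with $n=j+i$.
\end{proof}

The terms with $q=0$ add up to $\hph(1,0)$, and those with $q\ge1$, $m\le d$ vanish. We collect the remaining coefficients in the entire functions
$$
B_q(u)=\sum_{m>d}m_{(d)}\,c_{m,q}\,u^{m-d},\qquad q\ge1,
$$
and define
$$
\Lambda_1\ph(u)=B_1(u)-B_1(1-u),\qquad \Lambda_q\ph=B_q\quad(q\ge2).
$$
The coefficient of $v^q$ in $\partial_u^{d+1}\hph$ is $B_q'(u)$. As $B_q(0)=0$ and $\Lambda_1\ph(\frac12)=0$, we see that
\begin{equation}\label{eq:bal}
\ph\text{ is balanced}\iff\Lambda_q\ph=0\text{ for all }q\ge1 .
\end{equation}
The next lemma is a generating function form of the recurrences in \cite{Af,Ba,Bu90,Co}, which correspond to $B_1(u)=u^k(1-u)^k$.

\begin{lemma}\label{le:refl}
If $\Lambda_1\ph=0$, then $\sum_{m}c_{m,1}\E\mu(P_m)=0$.
\end{lemma}

\begin{proof}
Regard the last coordinate as vertical. For a simplex $F$ spanned by $d$ sample points let $F_\downarrow$ be the set of points lying vertically below $F$. For $m>d$, almost surely $\mu(P_m)$ is the sum of $\mu(F_\downarrow)$ over the upper facets of $P_m$ minus the same sum over the lower facets. Let $F=[X_1,\dots,X_d]$ and let $W$ be the measure of the halfspace below its affine hull. Given $F$, it is an upper facet with probability $W^{m-d}$ and a lower facet with probability $(1-W)^{m-d}$. Hence
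$$
\E\mu(P_m)=\binom md\E\big[\mu(F_\downarrow)\big(W^{m-d}-(1-W)^{m-d}\big)\big].
$$
Summation gives $\sum_mc_{m,1}\E\mu(P_m)=\frac1{d!}\E[\mu(F_\downarrow)\,\Lambda_1\ph(W)]$.
\end{proof}

Theorem~\ref{th:normal}, (\ref{eq:bal}) and Lemma~\ref{le:refl} together prove Theorem~\ref{th:main}(a).

\section{Results for convex bodies}\label{sec:free}

Fix a non-empty open set $\cU\subset\cK$. After shrinking $\cU$ and moving the origin, we may assume that all its members contain the origin in their interior and lie in a fixed closed ball $D$.

Let $\rho$ range over the finite signed measures on $D$ with $\rho(D)>0$, and let $x\in D^r$, $r\ge0$, be a tuple of \emph{marked points}. We call a function \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
G(\rho;x)=\sum_{l,n\ge0}\rho(D)^{-l}\int_{D^n}\kappa_{l,n}(x,y)\,\rho^n(\dint y),
\end{equation}
where the kernels $\kappa_{l,n}$ are real Borel functions, continuous at every tuple in general position, with $\sum\|\kappa_{l,n}\|_\infty R^{l+n}<\infty$ for all $R$. Sums and products of admissible functions are admissible. Termwise differentiation shows that
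$$
\nabla G(\rho;x,y)=\frac{\dint}{\dint s}\Big|_{s=0}G(\rho+s\delta_y;x)
$$
is admissible with one more marked point, and $\nabla$ obeys the product rule. These operations preserve the property that all kernels are continuous everywhere.

Expanding $(\rho+\sigma)^n$ and $(\rho(D)+\sigma(D))^{-l}$ in powers of $\sigma$, we obtain for $\|\sigma\|\le\rho(D)/2$
\begin{equation}\label{eq:taylor}
G(\rho+\sigma;x)=\sum_{n\ge0}\frac1{n!}\int_{D^n}\nabla^nG(\rho;x,y)\,\sigma^n(\dint y),
\end{equation}
where the terms with $n\ge2$ add up to $O(\|\sigma\|^2)$.

The function $(L,x)\mapsto G(\l_L;x)$ is continuous wherever $x$ is in general position. Indeed, $\l_L$ depends continuously on $L$ in total variation, and $(x,y)$ is then in general position for almost all $y$. Thus (\ref{eq:taylor}) and (\ref{eq:polar}) yield
\begin{equation}\label{eq:var}
\frac{\dint}{\dint\theta}\Big|_{\theta=0}G(\l_{L_{\theta\xi}};x)=\int_{S^{d-1}}\nabla G(\l_L;x,\tau_L(\omega)\omega)\,\xi(\omega)\,\dint\omega ,
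\end{equation}
provided that $(x,\tau_L(\omega)\omega)$ is in general position for all $\omega$ in the support of $\xi$.

We say that $G$ \emph{vanishes on} $\cU$ if $G(\l_L;x)=0$ for all $L\in\cU$ and all $x\in(\partial L)^r$ in general position. The following lemma provides the analytic continuation mentioned in the introduction.

\begin{lemma}\label{le:cont}
If an admissible function $G$ vanishes on $\cU$, then so does $\nabla^nG$ for every $n$. If in addition all kernels of $G$ are continuous everywhere, then
$$G(\l_L+s\nu;x)=0$$
for all $L\in\cU$, $x\in(\partial L)^r$, $s\ge0$ and all probability measures $\nu$ on $\partial L$.
\end{lemma}

\begin{proof}
Let $(x,y)\in(\partial L)^{r+1}$ be in general position. Take $\xi\ge0$ with integral one, supported in a small neighbourhood of $y/|y|$. For small $\theta$ the body $L_{\theta\xi}$ lies in $\cU$ and still has the points of $x$ on its boundary, so the left side of (\ref{eq:var}) is zero. Shrinking the support of $\xi$ gives $\nabla G(\l_L;x,y)=0$. The first claim follows by induction.

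If the kernels are continuous, then by density $\nabla^nG(\l_L;\cdot)$ is zero on all of $(\partial L)^{r+n}$. By (\ref{eq:taylor}), $G(\l_L+s\nu;x)=0$ for small $s$. By (\ref{eq:adm}) this function of $s$ is holomorphic for $\operatorname{Re}s>-\l_d(L)$, so it is identically zero.
\end{proof}

For admissible functions $\Phi_1,\dots,\Phi_r$ without marked points we consider the admissible function
$$
J(\rho;x_1,\dots,x_r)=\det\big(\nabla\Phi_i(\rho;x_l)\big)_{i,l=1}^r .
$$

\begin{lemma}\label{le:jac}
If $J$ does not vanish on $\cU$, then $\{(\Phi_1(\l_K),\dots,\Phi_r(\l_K)):K\in\cU\}$ has interior points.
\end{lemma}

\begin{proof}
Let $J(\l_L;x)\neq0$ with $L\in\cU$ and $x\in(\partial L)^r$. Choose $\xi_l\ge0$ with integral one, supported near $x_l/|x_l|$, and put $L(\theta)=L_{\theta_1\xi_1+\dots+\theta_r\xi_r}$. By (\ref{eq:var}), applied at each $L(\theta)$, the map $\theta\mapsto(\Phi_i(\l_{L(\theta)}))_{i\le r}$ is continuously differentiable near $0\in\R^r$. If the supports are small, its Jacobian at $0$ is close to $J(\l_L;x)$ and hence not zero. The inverse function theorem applies.
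\end{proof}

The third lemma constructs the boundary measure at which $J$ will be tested. We write $c^{(i)}_{m,q}$ and $B^{(i)}_q$ for the quantities of Section~\ref{sec:id} belonging to $\ph_i$.

\begin{lemma}\label{le:nu}
Let $\ph_1,\dots,\ph_r$ be real test functions and $q_1,\dots,q_r\ge1$ integers such that, for each $q$, the functions $\Lambda_q\ph_i$ with $q_i=q$ are linearly independent. Then for each $L\in\cK$ there is a probability measure $\nu$ on $\partial L$ for which the constant $1$ and the functions
$$
\chi_i(x)=\sum_{m>d}m\,c^{(i)}_{m,q_i}\int\l_d([x,y_1,\dots,y_{m-1}])^{q_i}\,\nu^{m-1}(\dint y),\qquad i=1,\dots,r,
$$
are linearly independent on $\partial L$.
\end{lemma}

\begin{proof}
Let $Y,Y_1,Y_2,\dots$ be the i.i.d.\ random variables in $[0,2]$ of Lemma~\ref{le:line} in the Appendix, and put
$$
\psi_i(x)=\sum_{m>d}m_{(d)}\,c^{(i)}_{m,q_i}\,\E\diam\{x,Y_1,\dots,Y_{m-d}\}^{q_i},\qquad x\in[0,2].
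$$
If $\sum\alpha_i\psi_i$ is constant, that lemma, applied to $B_q=\sum_{i:q_i=q}\alpha_iB_q^{(i)}$, gives $\sum_{i:q_i=q}\alpha_i\Lambda_q\ph_i=0$ for each $q$. Hence all $\alpha_i$ are zero, and $1,\psi_1,\dots,\psi_r$ are linearly independent.

Choose a hyperplane through the interior of $L$ and affinely independent points $p_0,\dots,p_{d-1}\in\partial L$ in it. The hyperplane is not tangent at $p_0$, so there is a smooth curve $\gamma$ in $\partial L$ with $\gamma(0)=p_0$ and $\gamma'(0)$ not parallel to it. An affine map only multiplies each $\chi_i$ by a positive constant. We may therefore assume that $p_0=0$, $p_l=e_l$ for $1\le l\le d-1$, and $\gamma'(0)=e_d$.

For small $\e,\delta>0$ let $\nu$ give mass $\e$ to each of $e_1,\dots,e_{d-1}$ and distribute the remaining mass according to the law of $\gamma(\delta Y)$. The linear map which divides the last coordinate by $\delta$ fixes $e_1,\dots,e_{d-1}$. It sends $\gamma(\delta y)$ to a point converging to $ye_d$ as $\delta\to0$, uniformly in $y\in[0,2]$. By continuity of the volume, for $S\subset\{e_1,\dots,e_{d-1}\}$,
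$$
\frac{d!}{\delta}\,\l_d([S,\gamma(\delta y_0),\dots,\gamma(\delta y_n)])\to
\begin{cases}\diam\{y_0,\dots,y_n\}&\text{if }|S|=d-1,\\0&\text{otherwise,}\end{cases}
$$
and the left side is bounded uniformly in $n$, $\delta$ and the $y_l$.

Among $m-1$ points drawn from $\nu$, all of $e_1,\dots,e_{d-1}$ occur with probability at most $(m\e)^{d-1}$. Each occurs exactly once with probability $(m-1)_{(d-1)}\e^{d-1}+O(\e^d)$, and the remaining cases in which all occur have probability $O(\e^d)$. Dominated convergence now gives
$$
\lim_{\e\to0}\ \lim_{\delta\to0}\ \e^{1-d}\,(d!/\delta)^{q_i}\,\chi_i(\gamma(\delta x))=\psi_i(x),\qquad x\in[0,2].
$$
There are $r+1$ points at which the matrix of values of $1,\psi_1,\dots,\psi_r$ is invertible. For suitable $\e$ and $\delta$ the same is then true for $1,\chi_1,\dots,\chi_r$ at the corresponding points of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
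Freeness is preserved by invertible affine maps of $\R^r$, so we may change the basis of the span of $\ph_1,\dots,\ph_r$. The subspaces $\{\Lambda_1\ph=\dots=\Lambda_{q-1}\ph=0\}$ of this span decrease with $q$, and by (\ref{eq:bal}) their intersection is $\{0\}$. Choose a basis adapted to this chain. Then there are integers $q_i\ge1$ such that $\Lambda_q\ph_i=0$ for $q<q_i$ and the hypothesis of Lemma~\ref{le:nu} holds. Define
$$
\Phi_i(\rho)=\sum_{q\ge q_i}\sum_{m>d}c^{(i)}_{m,q}\,\rho(D)^{-m-q}\int_{D^m}\l_d([y])^q\,\rho^m(\dint y).
$$
These functions are admissible, with everywhere continuous kernels. For $K\in\cU$, convexity gives $[y]\subset K$ whenever $y\in K^m$. Hence Theorem~\ref{th:normal} and Lemma~\ref{le:refl} show that
$$\E_K\ph_i=\hph_i(1,0)+\Phi_i(\l_K).$$
By Lemma~\ref{le:jac} it suffices to prove that $J$ does not vanish on $\cU$.

Suppose that it does. Take $L\in\cU$ and the measure $\nu$ from Lemma~\ref{le:nu}, and put $\rho_s=\l_L+s\nu$. By Lemma~\ref{le:cont}, $J(\rho_s;\cdot)=0$ on $(\partial L)^r$ for all $s\ge0$. With $\bar\rho_s=\rho_s/\rho_s(D)$ we have
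\begin{multline*}
\nabla\Phi_i(\rho_s;x)=\sum_{q\ge q_i}\sum_{m>d}\frac{c^{(i)}_{m,q}}{\rho_s(D)^{q+1}}
\Big(m\int\l_d([x,y])^q\,\bar\rho_s^{\,m-1}(\dint y)\\-(m+q)\int\l_d([y])^q\,\bar\rho_s^{\,m}(\dint y)\Big).
\end{multline*}
As $s\to\infty$, $\rho_s(D)\to\infty$ and $\bar\rho_s\to\nu$ in total variation. Therefore
$$
\rho_s(D)^{q_i+1}\,\nabla\Phi_i(\rho_s;x)\to\chi_i(x)-\beta_i
$$
with constants $\beta_i$ not depending on $x$. It follows that $\det(\chi_i(x_l)-\beta_i)=0$ for all $x_1,\dots,x_r\in\partial L$. This means that the functions $\chi_i-\beta_i$ are linearly dependent on $\partial L$, contrary to Lemma~\ref{le:nu}.
\end{proof}

The last assertion of Theorem~\ref{th:main} follows from (a) and from the case $r=1$ of (b), after splitting $\ph$ into two real test functions.

\section{Results for the number of faces}\label{sec:faces}

The volume of a convex hull depends continuously on the points, whereas $f_k$ may jump when $d+1$ points cross a common hyperplane. Following such jumps is the standard continuous motion argument, used for instance in \cite{HOPTV,SW}. We combine it with Lemma~\ref{le:cont}.

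\begin{proof}[Proof of Theorem~\ref{th:faces}]
Keep $\cU$, $\Phi_1,\dots,\Phi_r$ and $J$ from the preceding proof. Let $\pi_n$ be the probability that the sample has $n$ points, in the Poisson or the binomial model. Up to an additive constant, the expected number of $k$-faces is $\Gamma(\l_K)$, where
$$
\Gamma(\rho)=\sum_{n>d}\pi_n\,\rho(D)^{-n}\int_{D^n}f_k([y])\,\rho^n(\dint y).
$$
This function is admissible, since $f_k([y])\le2^n$ and $f_k([y])$ is locally constant at tuples in general position. Let $\widetilde J(\rho;x,x_1,\dots,x_r)$ be the determinant belonging to $\Gamma,\Phi_1,\dots,\Phi_r$. In view of Lemma~\ref{le:jac} we assume that $\widetilde J$ vanishes on $\cU$ and derive a contradiction.

We have shown that there are $L\in\cU$ and $x_1,\dots,x_r\in\partial L$ with $J(\l_L;x_1,\dots,x_r)\ne0$. Take a hyperplane $E$ dividing the volume of $L$ in the proportion $W:(1-W)$ with $0<W<\frac12$. Choose points $x_0,z_1,\dots,z_d\in E\cap\partial L$ which span $E$, such that the segment $[x_0,z_1]$ and the $(d-2)$-simplex $[z_2,\dots,z_d]$ meet in a relatively interior point of both. The affine dependence of these $d+1$ points is unique up to a factor and involves all of them, so any $d$ of them are affinely independent. Put $z=(z_1,\dots,z_d)$. After moving $x_1,\dots,x_r$ slightly, $(x_1,\dots,x_r,z)$ is in general position. By Lemma~\ref{le:cont},
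\begin{equation}\label{eq:Jt}
\nabla^d\widetilde J(\l_L;x,x_1,\dots,x_r,z)=0
\end{equation}
for all $x\in\partial L$ outside finitely many hyperplanes. We let $x$ tend to $x_0$ from either side of $E$ and call the difference of the two limits the jump.

First we find the jump of $f_k([x,z,y])$ for $y\in L^{n-d-1}$. For almost all $y$, the only affinely dependent $(d+1)$-tuple in $(x_0,z,y)$ is $(x_0,z)$. Hence only the $d$-subsets of $(x,z)$ can start or cease to span a facet. If $n=d+1$, or if $y$ has points on both sides of $E$, nothing changes. Otherwise $F=[x_0,z]$ is a facet of $[x_0,z,y]$. For $x\notin E$ near $x_0$ it is replaced by those facets of the thin simplex $[x,z]$ which face away from $y$. They form one of the two triangulations of $F$: the $d-1$ simplices containing $[x,z_1]$, or the two simplices containing $[z_2,\dots,z_d]$. The triangulations are interchanged when $x$ changes sides, and also when $y$ does. They agree on the boundary of $F$, and their numbers of other $k$-faces differ by
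$$
a_k=\binom{d-1}{k-1}-\binom2{k-d+2},
$$
where the second term is zero for $k<d-2$. Since $d\ge4$, we have $a_k>0$.

Now $\nabla^{d+1}\Gamma(\l_L;x,z)$ is the sum of
$$
\l_d(L)^{-d-1}\sum_{n>d}\pi_n\,n_{(d+1)}\,\E f_k([x,z,X_1,\dots,X_{n-d-1}]),
$$
with $X_l$ uniform in $L$, and of terms in which some derivative falls on the factor $\rho(D)^{-n}$. The latter involve at most $d$ of the marked points and are continuous at $x_0$. So the jump of $\nabla^{d+1}\Gamma(\l_L;x,z)$ is
$$
A=\pm a_k\,\l_d(L)^{-d-1}\sum_{n\ge d+2}\pi_n\,n_{(d+1)}\big((1-W)^{n-d-1}-W^{n-d-1}\big)\neq0 .
$$

By the product rule, the left side of (\ref{eq:Jt}) is a sum of determinants, one for each way of distributing the derivatives at $z_1,\dots,z_d$ among the columns. Only the first column depends on $x$. Its entries coming from $\Phi_1,\dots,\Phi_r$ are continuous. Its entry coming from $\Gamma$ is continuous at $x_0$ unless this column receives all $d$ derivatives. Thus the left side of (\ref{eq:Jt}) has the jump $A\cdot J(\l_L;x_1,\dots,x_r)\neq0$, a contradiction.
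\end{proof}

\section{Applications}\label{sec:appl}

In this section $\mu$ is the uniform distribution on $K\in\cK$. We begin with the relation between vertices and volume discussed in \cite{BR}.

\begin{corollary}\label{co:free}
Let $S\subset(0,\infty)$ be finite and $k\in\N$. The quantities
$$
\E\mu(\Pi_s)^q\quad(1\le q\le k),\qquad \E N(\Pi_s)_{(q)}\quad(2\le q\le k),\qquad s\in S,
$$
are free.
\end{corollary}

For example, arbitrarily close to any convex body there are two bodies for which the first $k$ moments of $\mu(\Pi_t)$ agree while the variances of $N(\Pi_t)$ differ. The same is true with the roles of $\mu(\Pi_t)$ and $N(\Pi_t)$ reversed. Moreover, the derivatives in (\ref{eq:deriv}) cannot be replaced by values at finitely many intensities.

\begin{proof}
By the table in Section~\ref{sec:id}, a linear combination has the transform
$$\sum_{s\in S}e^{s(u-1)}\big(p_s(v)+r_s(u-v)\big)$$
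with polynomials satisfying $p_s(0)=r_s(0)=r_s'(0)=0$. Suppose that it is balanced. Then
$$b(u)=\partial_u^{d+1}\sum_se^{s(u-1)}(p_s'(0)-r_s'(u))$$
is an exponential polynomial with positive exponents, while $b(1-u)$ has negative exponents. The functions $u^ne^{su}$ are linearly independent, so $b=0$, and $r_s'(u)=p_s'(0)$ for each $s$. This gives $r_s=0$ and $p_s'(0)=0$. Now $\sum_ss^{d+1}e^{s(u-1)}p_s(v)$ must be affine in $v$, whence $p_s=0$. Theorem~\ref{th:main}(b) applies.
\end{proof}

Next we show that at a single intensity, Efron's identity $\E N(\Pi_t)=t\,\E\Delta(\Pi_t)$ is the only linear link between the two distributions. The values of $\alpha$ at $j\le d$ play no role here, since $\P(N(\Pi_t)=j)=\P(M=j)$ for these $j$.

\begin{corollary}
Let $\alpha:\N_0\to\R$ grow at most exponentially, and let $\beta$ be entire and real on $\R$. If $\E\alpha(N(\Pi_t))=\E\beta(\mu(\Pi_t))$ for all $K$ in a non-empty open subset of $\cK$, then $\beta$ is affine and $\alpha$ is affine on $\{d+1,d+2,\dots\}$.
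\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(b), $\ph=\alpha(j)-\beta(v)$ is balanced. We have
$$
\partial_u^{d+1}\hph=t^{d+1}e^{t(u-1)}\big(p(u-v)-\beta(v)\big),\qquad p(w)=e^{-tw}\sum_{j\ge0}\alpha(j+d+1)\frac{(tw)^j}{j!}.
$$
As this is affine in $v$, we get $p''(u-v)=\beta''(v)$, so both sides equal the same constant. Then $b(u)=-t^{d+1}e^{t(u-1)}(p'(u)+\beta'(0))$ is a polynomial times $e^{tu}$, and $b(1-u)=-b(u)$ forces $b=0$. Hence $p$ and $\beta$ are affine, and so is $j\mapsto\alpha(j+d+1)$.
\end{proof}

In the binomial model we obtain the exact number of degrees of freedom in Sylvester's problem with up to $n$ points.

\begin{corollary}
Let $n\ge d+2$. The vector of the probabilities $\P(N(P_m)=j)$, $0\le j\le m\le n$, lies in an affine subspace of dimension
$$\big\lceil (n-d-1)^2/2\big\rceil .$$
As $K$ ranges over any non-empty open subset of $\cK$, it fills a set with interior points relative to this subspace.
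\end{corollary}

\begin{proof}
The transforms $\binom mj(u-v)^jv^{m-j}$ form a basis of the polynomials of degree at most $n$. By Theorem~\ref{th:main} it suffices to compute the codimension of the balanced ones. Put $\ell=n-d-1$. The requirement $c_{m,q}=0$ for $m>d$, $q\ge2$ gives $\binom\ell2$ conditions. The function $b$ is an arbitrary polynomial of degree less than $\ell$, and its antisymmetry gives $\lceil\ell/2\rceil$ further conditions. The total is $\lceil\ell^2/2\rceil$.
\end{proof}

We close with two remarks on the scope of Theorem~\ref{th:main}. First, analyticity in $v$ cannot be dropped in (b). For small $\e>0$ the probability $\P(\mu(P_{d+1})>1-\e)$ is zero for all bodies near the ball, although it is positive for a simplex. Second, the theorem concerns finitely many expectations at a time. It does not decide whether two convex bodies can have exactly the same distribution of $\mu(\Pi_t)$, for one $t$, but different distributions of $N(\Pi_t)$.

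\section{Appendix}

For $u=\sum\e_n2^{-n}\in[0,1]$, $\e_n\in\{0,1\}$, let $H_0(u)=\sum2\e_n3^{-n}$, with either choice at the dyadic rationals. This is the quantile function of the Cantor distribution. It is increasing, has a jump at every dyadic rational in $(0,1)$, and satisfies $H_0(u)+H_0(1-u)=1$ almost everywhere. Fix an irrational $\theta\in(0,\frac12)$ and put
$$H=H_0+\1_{(\theta,1]}.$$
Let $Y_n=H(U_n)$, where $U_1,U_2,\dots$ are independent and uniform on $[0,1]$.

\begin{lemma}\label{le:line}
Let $B_q(u)=\sum_{n\ge1}b_{n,q}u^n$, $q\ge1$, be entire functions, all but finitely many of them zero. Suppose that
$$
\psi(x)=\sum_{q,n\ge1}b_{n,q}\,\E\diam\{x,Y_1,\dots,Y_n\}^q
$$
is constant on $[0,2]$. Then $B_q=0$ for $q\ge2$, and $B_1(u)=B_1(1-u)$.
\end{lemma}

\begin{proof}
Let $w\in(0,1)$ be dyadic and let $x$ vary in the gap $(H(w-),H(w+))$. If all of $U_1,\dots,U_n$ are less than $w$, the diameter is $x-H(\min U_l)$, and on this event the minimum has density $n(w-u)^{n-1}$. If all exceed $w$, the diameter is $H(\max U_l)-x$, and the maximum has density $n(u-w)^{n-1}$. In all other cases the diameter does not depend on $x$. Thus, up to an additive constant, $\psi$ coincides on the gap with the polynomial
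\begin{equation}\label{eq:poly}
\sum_q\Big(\int_0^w(x-H(u))^qB_q'(w-u)\,\dint u+\int_w^1(H(u)-x)^qB_q'(u-w)\,\dint u\Big).
\end{equation}
The coefficients of all positive powers of $x$ in (\ref{eq:poly}) must be zero.

If all $B_q$ are zero there is nothing to prove. Otherwise let $Q$ be the largest index with $B_Q\ne0$, and write $B=B_Q$ and $\e=(-1)^Q$. The coefficient of $x^Q$ gives
\begin{equation}\label{eq:top}
B(w)+\e B(1-w)=0
\end{equation}
for dyadic $w$, and hence for all $w$. If $Q=1$, this is the assertion.

Assume that $Q\ge2$. For a bounded measurable function $g$ on $[0,1]$ put $\check g(u)=g(1-u)$ and
$$
Tg(w)=\int_0^wg(u)B'(w-u)\,\dint u+\e\int_w^1g(u)B'(u-w)\,\dint u .
$$
Substituting $1-u$ for $u$ shows that $Tg(1-w)=\e\,T\check g(w)$. The coefficient of $x^{Q-1}$ in (\ref{eq:poly}) gives, for dyadic $w$,
$$
Q\,TH(w)=B_{Q-1}(w)-\e B_{Q-1}(1-w).
$$
Replacing $w$ by $1-w$ multiplies the right side by $-\e$ and turns the left side into $\e\,Q\,T\check H(w)$. Hence $T(H+\check H)(w)=0$.

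Almost everywhere we have $H+\check H=2+\1_{(\theta,1-\theta)}$, and $T$ annihilates constants by (\ref{eq:top}). Therefore $T\1_{(\theta,1-\theta)}(w)=0$ for all dyadic $w$. Evaluating the integrals, we obtain
\begin{align*}
B(w-\theta)-B(w-1+\theta)&=0\qquad\text{for }1-\theta<w<1,\\
B(w-\theta)+\e B(1-\theta-w)&=0\qquad\text{for }\theta<w<1-\theta .
\end{align*}
Since $B$ is entire, both equations hold for all $w$. The first says that $B$ has period $1-2\theta$. The second and (\ref{eq:top}) give
$$B(s)=-\e B(1-2\theta-s)=B(s+2\theta).$$
The two periods are incommensurable, so $B$ is constant. As $B(0)=0$, this contradicts $B\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Af}
Affentranger, F.: Generalization of a formula of C.~Buchta about the convex hull of random points.
Elem. Math. {\bf 43}, 39--45 (1988)

\bibitem{Ba}
Badertscher, E.: An explicit formula about the convex hull of random points.
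Elem. Math. {\bf 44}, 104--106 (1989)

\bibitem{BR}
Beermann, M., Reitzner, M.: Beyond the Efron--Buchta identities: distributional results for Poisson polytopes.
Discrete Comput. Geom. {\bf 53}, 226--244 (2015)

\bibitem{Bu90}
Buchta, C.: Distribution-independent properties of the convex hull of random points.
J. Theoret. Probab. {\bf 3}, 387--393 (1990)

\bibitem{Bu05}
Buchta, C.: An identity relating moments of functionals of convex hulls.
Discrete Comput. Geom. {\bf 33}, 125--142 (2005)

\bibitem{Bu23}
Buchta, C.: The duality of the volumes and the numbers of vertices of random polytopes.
Discrete Comput. Geom. {\bf 70}, 951--959 (2023)

\bibitem{Co}
Cowan, R.: Identities linking volumes of convex hulls.
Adv. in Appl. Probab. {\bf 39}, 630--644 (2007)

\bibitem{Ef}
Efron, B.: The convex hull of a random set of points.
Biometrika {\bf 52}, 331--343 (1965)

\bibitem{ELS}
Erd\H os, P., Lov\'asz, L., Spencer, J.: Strong independence of graphcopy functions.
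In: Graph Theory and Related Topics, pp. 165--172, Academic Press, New York (1979)

\bibitem{HOPTV}
Huemer, C., Oliveros, D., P\'erez-Lantero, P., Torra, F., Vogtenhuber, B.: On weighted sums of numbers of convex polygons in point sets.
arXiv:1910.08736

\bibitem{Hug}
Hug, D.: Random polytopes. In: Spodarev, E. (ed.) Stochastic geometry, spatial statistics and random fields,
Lecture Notes in Math. {\bf 2068}, pp. 205--238, Springer, Heidelberg (2013)

\bibitem{LM1}
Last, G., Molchanov, I.: Poisson hulls.
arXiv:2212.02150

\bibitem{LM2}
Last, G., Molchanov, I.: Efron type identities for stopping sets and Poisson hulls.
arXiv:2608.06038

\bibitem{Re}
Reitzner, M.: Random polytopes. In: Kendall, W., Molchanov, I. (eds.) New perspectives in stochastic geometry, pp. 45--76, Oxford Univ. Press, Oxford (2010)

\bibitem{Sch}
Schneider, R.: Convex bodies: the Brunn--Minkowski theory, 2nd edn.
Cambridge Univ. Press, Cambridge (2014)

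\bibitem{SW}
Streltsova, E., Wagner, U.: Linear relations between face numbers of levels in arrangements.
arXiv:2504.07752

\bibitem{Zu}
Zuyev, S.: Stopping sets: gamma-type results and hitting properties.
Adv. in Appl. Probab. {\bf 31}, 355--366 (1999)

\end{thebibliography}

\end{document}
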